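\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}

\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}

\title{A direct proof of the Shank--Wehlau--Broer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite $p$-group $G$ acting linearly on a polynomial ring $S$
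over a field of characteristic $p$. We give a short, self-contained proof
that $S^G$ is a polynomial ring whenever it is a direct summand of $S$.
Kummini and Mondal proved this for four-dimensional representations over
$\mathbb F_p$ and for groups of order $p^3$, and Chen recently proved it in
general. Our proof counts generators of $S^G$ along a $G$-stable flag. Its
tools are the independence of characters, Cramer's rule and division by a
monic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Bbbk$ is a field of characteristic $p>0$, and $G$ is a finite
$p$-group with a linear action on a $\Bbbk$-vector space $V$ of dimension
$n$. Put $S=\Sym V^*$ and $R=S^G$, and let $R_+$ be the homogeneous maximal
ideal of $R$. We say that $R$ is a \emph{direct summand} of $S$ if there is
an $R$-linear map $\rho\colon S\to R$ with $\rho(1)=1$. This holds when $R$
is a polynomial ring. The converse is a conjecture of Shank and
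Wehlau~\cite[Conjecture~1.1]{SW}, in the form given to it by
Broer~\cite[Corollary~4]{Broer05}.

\begin{theorem}\label{theorem:main}
If $R$ is a direct summand of $S$, then $R$ is generated as a
$\Bbbk$-algebra by $n$ algebraically independent homogeneous elements.
\end{theorem}

Broer~\cite{Broer10} proved this for abelian groups, and
Maithani~\cite{Maithani} for permutation groups. The main result of Kummini
and Mondal~\cite[Theorems~1.3 and~1.4]{KM} consists of the case
$\Bbbk=\mathbb F_p$, $n=4$, and the case $|G|=p^3$. They use a composition
series of transvection groups, Broer's results on hypersurfaces, the
Dedekind different and an analysis of initial terms.

The general case is due to Chen~\cite[Theorem~1.3]{Chen}, whose proof is
the closest to ours. Chen passes to a perfect field, extends the assertion
to actions on the algebras $\Bbbk[x_1^{p^{e_1}},\ldots,x_n^{p^{e_n}}]$, and
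argues by induction on $n$. The inductive step takes invariants under the
pointwise stabilizer of a hyperplane and restricts them to that hyperplane.
It relies on a result of Braun~\cite[Corollary~2.10]{Braun} to see that the
resulting algebra is again of the above form. The splitting is then carried
over to this algebra, and a trace argument identifies its invariants.

The purpose of this note is to give a simpler proof. We keep $\Bbbk$, $S$,
$G$ and $\rho$ fixed, so there is no larger class of actions and no
induction on $n$ or $|G|$. As a result we need no structure theorem for the
invariants of any subgroup. Choose a complete $G$-stable flag
$V=V_0\supset\cdots\supset V_n=0$. Let $H_i$ be the pointwise stabilizer of
$V_i$, and let $C_i$ be the restriction of $S^{H_i}$ to $V_i$. We make two
observations.
\begin{enumerate}
\item[(a)] $C_i$ is stable under the translations of $V_i$. For this reason
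alone, its elements that vanish on $V_{i+1}$ form a principal ideal,
generated by a power of a $G$-invariant linear form on $V_i$.
\item[(b)] The map $\rho$ lifts every element of $C_i^G$ to $R$, whatever
the codimension of $V_i$.
\end{enumerate}
Each of the $n$ steps of the flag therefore contributes one generator to
$R_+$, and the theorem follows.

The use of the pointwise stabilizer and the trace in (b) is shared with
Chen's treatment of a hyperplane. Translations along fixed vectors were used
by Nakajima~\cite{Nakajima} (see the account in~\cite{Broer10}), by Elmer
and Sezer~\cite{ES}, and in~\cite[Proposition~3.1]{KM}. Here we apply them
along subspaces that are only $G$-stable.

Observation (a) also gives the auxiliary result~\cite[Theorem~1.2]{KM} on
the Hilbert ideal $R_+S$. We include it for completeness; it plays no role
in our proof of Theorem~\ref{theorem:main}.

\begin{theorem}\label{theorem:hilbert}
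The ideal $R_+S$ is a complete intersection whenever $V^G$ has codimension
at most $2$ in $V$.
\end{theorem}

Section~\ref{section:prelim} fixes notation. We prove (a) in
Section~\ref{section:translations}, and (b) and Theorem~\ref{theorem:main}
in Section~\ref{section:summands}. Section~\ref{section:hilbert} contains
the proof of Theorem~\ref{theorem:hilbert}, and
Section~\ref{section:examples} has three examples.

\section{Preliminaries}\label{section:prelim}

A finite $p$-group fixes a non-zero vector in each of its non-zero
representations over $\Bbbk$. Hence $V^*$ has a basis $x_1,\ldots,x_n$ with
\begin{equation}\label{equation:triangular}
gx_j-x_j\in\Bbbk\langle x_1,\ldots,x_{j-1}\rangle
\qquad(g\in G,\ 1\leq j\leq n).
\end{equation}

\begin{notation}
Fix such a basis. For $0\leq i\leq n$, put
\[
\frakq_i=(x_1,\ldots,x_i)S
\qquad\text{and}\qquad
\frakp_i=\frakq_i\cap R.
\]
Thus $\frakp_0=0$ and $\frakp_n=R_+$. The group $G$ acts on
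$S/\frakq_i=\Bbbk[x_{i+1},\ldots,x_n]$. Let $H_i$ be the kernel of this
action, and let $C_i$ be the image of $S^{H_i}$ in $S/\frakq_i$.
\end{notation}

Since $H_i$ is normal in $G$, the graded subalgebra $C_i$ is $G$-stable.
Clearly $R/\frakp_i\subseteq C_i^G$. For $s\in S$, the $H_i$-invariant
$\prod_{g\in H_i}gs$ is congruent to $s^{|H_i|}$ modulo $\frakq_i$, so
\begin{equation}\label{equation:powers}
u^{|H_i|}\in C_i\qquad\text{for all } u\in S/\frakq_i.
\end{equation}

\section{Subalgebras stable under translations}
\label{section:translations}

Call a graded $\Bbbk$-subalgebra $C$ of $\Bbbk[y_1,\ldots,y_m]$
\emph{translation-stable} if
\[
f(y_1+t_1,\ldots,y_m+t_m)\in C[t_1,\ldots,t_m]
\qquad\text{for all } f\in C,
\]
where the $t_j$ are new variables. Such algebras are classical; see, for
instance, Hironaka~\cite{Hironaka}. We need only one property of them,
Lemma~\ref{lemma:principal}, which we prove directly.

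\begin{lemma}\label{lemma:stable}
If $f\in S^{H_i}$, then
\[
f(x_1,\ldots,x_i,\,x_{i+1}+t_{i+1},\ldots,x_n+t_n)
\in S^{H_i}[t_{i+1},\ldots,t_n].
\]
In particular, $C_i$ is translation-stable.
\end{lemma}

\begin{proof}
Write $\phi$ for this substitution, and let $G$ act trivially on the $t_j$.
For $g\in H_i$ and any $j$, the linear form $gx_j-x_j$ lies in $\frakq_i$,
so $\phi$ fixes it. Hence $\phi(gx_j)=\phi(x_j)+(gx_j-x_j)=g\phi(x_j)$.
Thus $\phi$ is $H_i$-equivariant, which gives the first assertion. Setting
$x_1=\cdots=x_i=0$ gives the second.
\end{proof}

\begin{observation}\label{observation:coefficient}
Let $f=y_1^rh$, where $h\in\Bbbk[y_1,\ldots,y_m]$ is homogeneous and not
divisible by $y_1$. Regard $f(y_1,y_2+t_2,\ldots,y_m+t_m)$ as a polynomial
in the $t_j$. Its part of highest degree is $y_1^r\,h(0,t_2,\ldots,t_m)$.
So one of its coefficients is a non-zero scalar multiple of $y_1^r$.
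\end{observation}

\begin{lemma}\label{lemma:principal}
Let $C\subseteq\Bbbk[y_1,\ldots,y_m]$ be translation-stable. Suppose that
$y_1^d\in C$ for some $d\geq1$, and take the least such $d$. Then
$C\cap(y_1)=y_1^dC$.
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, let $f\in C\cap(y_1)$ be non-zero
and homogeneous, and let $y_1^r$ be the largest power of $y_1$ dividing it.
Observation~\ref{observation:coefficient} shows that $y_1^r\in C$. Hence
$r\geq d$, and $f=y_1^du$ for some polynomial $u$. Now
\[
f(y_1+t,y_2,\ldots,y_m)=(y_1+t)^d\,u(y_1+t,y_2,\ldots,y_m).
\]
The left side and $(y_1+t)^d$ both lie in $C[t]$, and the latter is monic
in $t$. By the uniqueness of division with remainder, the quotient
$u(y_1+t,y_2,\ldots,y_m)$ lies in $C[t]$ too. Setting $t=0$ gives $u\in C$.
\end{proof}

\begin{proposition}\label{proposition:step}
Let $0\leq i<n$, and suppose that $R/\frakp_i=C_i^G$. Then
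$\frakp_{i+1}=\frakp_i+f_{i+1}R$ for some homogeneous $f_{i+1}\in R_+$.
\end{proposition}

\begin{proof}
We work in the domain $S/\frakq_i$, where $x=x_{i+1}$ is $G$-invariant
by~\eqref{equation:triangular}. By~\eqref{equation:powers} and
Lemmas~\ref{lemma:stable} and~\ref{lemma:principal}, we have
$C_i\cap(x)=x^dC_i$ for some $d\geq1$. Therefore
\[
\frakp_{i+1}/\frakp_i=C_i^G\cap(x)=(x^dC_i)^G=x^dC_i^G=x^d(R/\frakp_i).
\]
Take for $f_{i+1}$ a homogeneous preimage of $x^d$ in $R$.
\end{proof}

\section{Direct summands}\label{section:summands}

We now show that a splitting gives the hypothesis of
Proposition~\ref{proposition:step}. The identity~\eqref{equation:dual}
below is the usual dual basis formula for the trace, with denominators
cleared.

\begin{proposition}\label{proposition:lift}
If $R$ is a direct summand of $S$, then $R/\frakp_i=C_i^G$ for every $i$.
\end{proposition}

\begin{proof}
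Write $B=S^{H_i}$, $Q=G/H_i$ and $m=|Q|$. For $b\in B$, put
$\Tr(b)=\sum_{g\in Q}gb\in R$.

An element of $G$ that acts trivially on $C_i$ acts trivially on
$S/\frakq_i$, by~\eqref{equation:powers} and the injectivity of the
Frobenius map. So the elements of $Q$ are distinct automorphisms of the
domain $C_i$. By Dedekind's lemma on characters they are linearly
independent over $\Frac(C_i)$. Hence there are $b_1,\ldots,b_m\in B$ with
\[
\delta:=\det(gb_j)_{g\in Q,\ 1\leq j\leq m}\notin\frakq_i.
\]
Since $Q$ permutes the rows of this matrix, $\delta^2\in R$. Let $a_j\in B$
be $\delta$ times the cofactor of the $j$th entry in the row $g=1$. Then
$\sum_ja_j\,(gb_j)$ equals $\delta^2$ for $g=1$, and $0$ for $g\neq1$.
Multiplying by $gb$ and summing over $g\in Q$, we get
\begin{equation}\label{equation:dual}
\delta^2b=\sum_{j=1}^m a_j\Tr(b_jb)\qquad\text{for all } b\in B.
\end{equation}

Let $\rho\colon S\to R$ be $R$-linear with $\rho(1)=1$, and let $b\in B$
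represent an element of $C_i^G$. Then $gb\equiv b$ modulo $\frakq_i$ for
all $g\in Q$, so $\Tr(b_jb)\equiv b\Tr(b_j)$. Applying $\rho$
to~\eqref{equation:dual}, once for $b$ and once for $1$, gives
\[
\delta^2\rho(b)=\sum_j\rho(a_j)\Tr(b_jb)
\equiv b\sum_j\rho(a_j)\Tr(b_j)=\delta^2b
\pmod{\frakq_i}.
\]
As $\frakq_i$ is prime and $\delta\notin\frakq_i$, it follows that
$b\equiv\rho(b)$ modulo $\frakq_i$. So the class of $b$ lies in
$R/\frakp_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Propositions~\ref{proposition:lift} and~\ref{proposition:step} give
homogeneous elements $f_1,\ldots,f_n$ with
$R_+=\frakp_n=(f_1,\ldots,f_n)R$. Homogeneous generators of the ideal $R_+$
generate the $\Bbbk$-algebra $R$, so $R=\Bbbk[f_1,\ldots,f_n]$. Since $S$ is
integral over $R$, we have $\dim R=n$. Hence the $f_j$ are algebraically
independent.
\end{proof}

\section{Proof of Theorem~\ref{theorem:hilbert}}\label{section:hilbert}

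If $n\leq1$, the action is trivial and the assertion is clear. Otherwise,
choose a subspace $W\subseteq V^G$ of codimension $2$ in $V$. The linear
forms vanishing on $W$ form a $G$-stable plane, so we may choose the basis
in~\eqref{equation:triangular} with $x_1,x_2$ spanning this plane. For
$i\geq2$ we then have $H_i=G$, and so $R/\frakp_i=C_i=C_i^G$. By
Proposition~\ref{proposition:step},
\[
R_+S=\frakp_2S+(f_3,\ldots,f_n)S.
\]

Note that $x_1\in\frakp_2$. Let $f\in\frakp_2$ be homogeneous and not
divisible by $x_1$. Write $f\equiv x_2^rh$ modulo $x_1$, where $r\geq1$ and
$h\in\Bbbk[x_2,\ldots,x_n]$ is not divisible by $x_2$. By
Lemma~\ref{lemma:stable} with $i=2$, the coefficients of
$f(x_1,x_2,x_3+t_3,\ldots,x_n+t_n)$ lie in $R$. By
Observation~\ref{observation:coefficient}, one of them is congruent modulo
$x_1$ to a non-zero scalar multiple of $x_2^r$; this coefficient lies in
$\frakp_2$. Hence $f\in(x_1,x_2^r)S\subseteq\frakp_2S$.

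Thus $\frakp_2S$ is generated by $x_1$ and powers of $x_2$, and only the
least of these powers is needed. So $R_+S$, which has height $n$, is
generated by $n$ elements. \qed

\section{Examples}\label{section:examples}

The first example recovers the theorem on groups fixing a hyperplane that
is quoted in~\cite[Section~8]{KM} from Landweber and Stong~\cite{LS}. The
other two show that both the group $H_i$ and the splitting are needed in
Proposition~\ref{proposition:lift}.

\begin{example}
Suppose that $G$ fixes a hyperplane pointwise, and take $x_1$ to be its
equation. Then $H_i=G$ for $i\geq1$, and $C_0=S$. So $R/\frakp_i=C_i^G$ for
all $i$, with no splitting assumed. By Proposition~\ref{proposition:step},
$R_+$ has $n$ homogeneous generators, and $R$ is a polynomial ring.
\end{example}

\begin{example}
Let $n=2$, and let $G$ be generated by $x_1\mapsto x_1$,
$x_2\mapsto x_2+x_1$. Then $R=\Bbbk[x_1,\,x_2^p-x_1^{p-1}x_2]$ is a direct
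summand of $S$. Here $R/\frakp_1=C_1=\Bbbk[x_2^p]$, which is smaller than
$(S/\frakq_1)^G=\Bbbk[x_2]$.
\end{example}

\begin{example}
Let $p$ be odd and $n=3$, and let $G$ be the group of order $p$ generated
by $x_1\mapsto x_1$, $x_2\mapsto x_2+x_1$, $x_3\mapsto x_3+x_2$. Then $H_1$
is trivial, so $x_2\in C_1^G$. The only invariant linear forms are the
multiples of $x_1$, so $x_2\notin R/\frakp_1$. In particular, $R$ is not a
direct summand of $S$.
\end{example}

\end{document}
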